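\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\trd}{trans.deg}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Ga}{{\bf G}_{\rm a}}
\newcommand{\Gm}{{\bf G}_{\rm m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\x}{{\bf x}}
\newcommand{\bt}{{\bf t}}
\newcommand{\w}{{\bf w}}
\newcommand{\kx}{k[{\bf x}]}
\newcommand{\zs}{\{0\}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Stable invariants for additive group actions need not be invariants}
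\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuroda (2013) raised the question whether a stable $\Ga$-invariant of a polynomial ring is always an invariant for some nontrivial $\Ga$-action on the ring itself. We answer this question in the negative, in ten or more variables over any domain of characteristic zero. As a consequence, affine space has an affine open subset which is rigid but not stably rigid.
\end{abstract}

\section{Introduction}\label{sect:intro}
\setcounter{equation}{0}

We fix a domain $k$, and write $\kx$ for the polynomial ring $k[x_1,\ldots,x_n]$. A {\it $\Ga$-action} on a $k$-algebra $B$ is a coaction $\sigma:B\to B[z]$ of the additive group $\Ga=\spec k[z]$. Its {\it invariants} are the elements $b$ with $\sigma(b)=b$, and it is {\it trivial} if every element is an invariant. We say that $B$ is {\it rigid} if it has no nontrivial $\Ga$-action, and {\it stably rigid} if every $\Ga$-action on a polynomial ring over $B$ fixes all elements of $B$.

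Following Kuroda~\cite{Kuroda}, we say that $f\in\kx$ is a {\it stable $\Ga$-invariant} if some $\Ga$-action on $k[x_1,\ldots,x_m]$, where $m\geq n$, fixes $f$ and moves at least one of $x_1,\ldots,x_n$. Examples are the invariants for nontrivial $\Ga$-actions on $\kx$. When $n\geq2$, further examples are the {\it stable coordinates}, that is, the polynomials which become coordinates after variables are adjoined.

Derksen--Hadas--Makar-Limanov~\cite{DHM} showed that each vertex of the Newton polytope of an invariant for a nontrivial $\Ga$-action lies on a coordinate hyperplane. Kuroda~\cite{Kuroda} extended this to stable $\Ga$-invariants by studying their initial forms. He left open whether the class of polynomials had really been enlarged.

\smallskip

\noindent{\bf Question.} Is every stable $\Ga$-invariant of $\kx$ an invariant for some nontrivial $\Ga$-action on $\kx$?

\smallskip

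Over a field of characteristic zero, the answer is affirmative for $n=2$ \cite[Section~3]{Kuroda}. It is also affirmative if only $m=n+1$ is allowed, by a theorem of Crachiola--Makar-Limanov~\cite{CM} (cf.~Section~\ref{sect:rmk}). The parallel question for coordinates was recently answered in the negative by OpenAI~\cite{OAI}, in four variables over $\C$; see also Asok--Dubouloz--Wendt--Wittich~\cite{ADWW}. That example does not settle the question above. Its generic fiber is an affine space, so it is an invariant for many $\Ga$-actions.

Our main result is the following.

\begin{thm}\label{thm:main}
For each $n\geq10$, there exists $f\in\Z[x_1,\ldots,x_n]$ such that the following statements hold over every domain $k$ of characteristic zero.

\noindent{\rm(i)} No nontrivial $\Ga$-action on $\kx$ fixes $f$.

\noindent{\rm(ii)} Some $\Ga$-action on $k[x_1,\ldots,x_{n+3}]$ fixes $f$ and moves at least one of $x_1,\ldots,x_n$. In particular, $f$ is a stable $\Ga$-invariant of $\kx$.
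\end{thm}

Dubouloz~\cite{Dubouloz} found smooth affine surfaces which are rigid but not stably rigid. They are complements of hyperplane sections in cubic surfaces, and have nontrivial Picard groups. Hence they cannot occur as generic fibers of polynomial maps. Theorem~\ref{thm:main} produces this phenomenon among the localizations of a polynomial ring.

\begin{cor}\label{cor:open}
Let $k$ be a field of characteristic zero, and $f$ as in Theorem~{\rm\ref{thm:main}}. Then the regular factorial domain $\kx[1/f]$ is rigid, but not stably rigid.
\end{cor}

Theorem~\ref{thm:main} rests on two results about a family of threefolds. Let $\xi=(\xi_1,\xi_2,\xi_3)^{\rm T}$ be a column of indeterminates. For a form $g$ in $\xi$, we denote its Hessian matrix by $g''$. We identify row vectors with linear forms in $\xi$. Thus $\ell\in\GL_3$ is a triple $(\ell_1,\ell_2,\ell_3)$ of independent linear forms, and the symmetric group $S_3$ acts freely on $\GL_3$ by permuting them. Set
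$$
q_0=\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1 .
$$
For a nondegenerate ternary quadratic form $q$ over a field $K$ of characteristic zero, we define
$$
Y_q=\{\ell\in\GL_3\mid q_0(\ell\xi)=q(\xi)\}
\quad\text{and}\quad
B_q=K[Y_q]^{S_3}.
$$
The $K$-scheme $Y_q$ is a torsor under the orthogonal group of $q_0$.

\begin{thm}\label{thm:threefold}
{\rm(i)} There exists a $\Ga$-action on the $K$-algebra $B_q[t_1,t_2,t_3]$ which does not fix all elements of $B_q$.

\noindent{\rm(ii)} If $q$ is anisotropic over $K$ and $-6\det q''$ is not a square in $K$, then $B_q$ is rigid.
\end{thm}

Roughly speaking, a nontrivial $\Ga$-action on $B_q$ in (ii) would single out a $K$-rational point of the conic $q=0$. This conic does have points over the field of fractions of $B_q$, and the three new variables serve to choose one of them.

The second result says that $B_q$ is a localization of a polynomial ring when $q$ is generic.

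\begin{thm}\label{thm:fiber}
There exist $h,q_{ij}\in\Q[x_1,\ldots,x_{10}]$, where $1\leq i\leq j\leq3$, with the following property. For any field $k$ of characteristic zero, $R=k[h,q_{11},\ldots,q_{33}]$ is a polynomial ring in these seven elements, and
$$
K\otimes_Rk[x_1,\ldots,x_{10}]\simeq B_q
$$
as $K$-algebras. Here $K$ is the field of fractions of $R$, and $q=\sum_{i\leq j}q_{ij}\xi_i\xi_j$.
\end{thm}

We prove these theorems in Sections~\ref{sect:threefold} and~\ref{sect:fiber}. We use the following standard facts freely (cf.~\cite[Chapter~1]{Fbook}). On an affine domain $B$ over a field of characteristic zero, the $\Ga$-actions are the maps $\exp(zD)$ for locally nilpotent derivations $D$, and the invariants form the kernel of $D$. Every factor of a nonzero element of $\ker D$ lies in $\ker D$. For $a\in\ker D$, the derivation $aD$ is locally nilpotent. If $D\neq0$, then $B$ has transcendence degree one over $\ker D$.

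Let us deduce Theorem~\ref{thm:main}. We put
\begin{equation}\label{eq:f}
f=\nu h\prod_{i\leq j}q_{ij}\prod_{i=11}^nx_i,
\end{equation}
where $\nu$ is a positive integer clearing the denominators. Assume first that $k$ is a field. Let $R'=R[x_{11},\ldots,x_n]$, and let $K'$ be its field of fractions. By Theorem~\ref{thm:fiber}, the localization $K'\otimes_{R'}\kx$ of $\kx$ is the algebra $B_q$ formed over $K'$.

The hypotheses of Theorem~\ref{thm:threefold}~(ii) hold over $K'$. Indeed, $-6\det q''$ has degree three in the $q_{ij}$, so it is not a square. Completing squares transforms $q$ into $\sum_ia_i\xi_i^2$, where $a_1,a_2,a_3$ belong to a set of algebraically independent generators of $K'$ over $k$. If $g_1,g_2,g_3$ are polynomials in these generators, not all zero, then the nonzero ones among the $a_ig_i^2$ have distinct leading monomials. Hence $q$ is anisotropic.

Let $D$ be a locally nilpotent derivation of $\kx$ with $D(f)=0$. Then $D$ kills each factor in (\ref{eq:f}), and hence kills $R'$. So it extends to a locally nilpotent $K'$-derivation of $B_q$, and $D=0$ by Theorem~\ref{thm:threefold}~(ii). This proves (i).

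Next, let $D$ be the locally nilpotent $K'$-derivation of $B_q[t_1,t_2,t_3]$ given by Theorem~\ref{thm:threefold}~(i). For a suitable $a\in R'\sm\zs$, the derivation $aD$ preserves $\kx[t_1,t_2,t_3]$. It kills $f\in R'$. It does not kill $\kx$, since $\kx$ generates $B_q$ over $K'$. This proves (ii).

When $k$ is only a domain, (i) follows by passing to its field of fractions. For (ii), take the action constructed over $\Q$, and replace $z$ by a suitable positive integer multiple of $z$. The resulting action is defined over $\Z$, and its extension to $k$ has the required properties. This proves Theorem~\ref{thm:main}.

Corollary~\ref{cor:open} now follows. A locally nilpotent derivation of $\kx[1/f]$ kills the unit $f$, and preserves $\kx$ after multiplication by a power of $f$. Hence it is zero by (i). On the other hand, the action in (ii) extends to $k[x_1,\ldots,x_{n+3}][1/f]$.

\section{Proof of Theorem~\ref{thm:threefold}}\label{sect:threefold}
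\setcounter{equation}{0}

Put $J=q_0''$ and $\delta=\det\ell$. The matrix $J$ commutes with the permutation matrices, and $\det J=2$. The equation of $Y_q$ is $\ell^{\rm T}J\ell=q''$, so
\begin{equation}\label{eq:delta}
2\delta^2=\det q''
\end{equation}
on $Y_q$. Since $S_3$ acts freely, $K[Y_q]$ is finite and \'etale over $B_q$.

We first prove (i). Let $S_3$ act trivially on $\bt=(t_1,t_2,t_3)^{\rm T}$, so that $K[Y_q][\bt]^{S_3}=B_q[\bt]$. Set $y=\ell\bt$. Since $\ell$ is invertible, the entries $y_1,y_2,y_3$ of $y$ are another system of variables of $K[Y_q][\bt]$ over $K[Y_q]$. A permutation matrix $\sigma$ acts by the substitution $(\ell,y)\mapsto(\sigma\ell,\sigma y)$. This is the change of variables familiar from the no-name lemma of invariant theory.

Define a column vector $e=(e_1,e_2,e_3)^{\rm T}$ by
$$
e_i=\prod_{j\neq i}(y_i-y_j).
$$
With $m_1=y_2-y_3$, $m_2=y_3-y_1$ and $m_3=y_1-y_2$, we have $e=-(m_2m_3,m_3m_1,m_1m_2)^{\rm T}$. Therefore
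$$
q_0(e)=m_1m_2m_3(m_1+m_2+m_3)=0.
$$
Consider the matrices
$$
E=\begin{pmatrix}0&-e_3&e_2\\ e_3&0&-e_1\\ -e_2&e_1&0\end{pmatrix}
\quad\text{and}\quad N=J^{-1}E.
$$
We have $N\neq0$, $Ne=0$ and $N^{\rm T}J+JN=0$. By the last equation, the eigenvalues of $N$ have the form $0,\lambda,-\lambda$. If $\lambda\neq0$, then $e$ is orthogonal with respect to $J$ to the eigenvectors for $\pm\lambda$, and also to itself. This is impossible because $J$ is invertible. Hence $N$ is nilpotent.

We define a derivation of the polynomial ring in the entries of $\ell$ and $y$ by
$$
D(\ell)=\delta N\ell\quad\text{and}\quad D(y)=0.
$$
Then $D(N)=0$ and $D(\delta)=\delta^2\mathop{\rm tr}N=0$. Thus $D^3(\ell)=\delta^3N^3\ell=0$, and $D$ is locally nilpotent. Moreover,
$$
D(\ell^{\rm T}J\ell)=\delta\,\ell^{\rm T}(N^{\rm T}J+JN)\ell=0.
$$
So $D$ induces a locally nilpotent derivation of $K[Y_q][y]=K[Y_q][\bt]$.

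The substitution $(\ell,y)\mapsto(\sigma\ell,\sigma y)$ changes $e$ into $\sigma e$. Hence it changes $N$ into $\sgn(\sigma)\sigma N\sigma^{-1}$, while it changes $\delta$ into $\sgn(\sigma)\delta$. It follows that $\delta N\ell$ becomes $\sigma\delta N\ell$. Therefore $D$ commutes with $S_3$, and restricts to $B_q[\bt]$. If $D$ killed $B_q$, it would kill the \'etale extension $K[Y_q]$. But $D(\ell)\neq0$, since $\delta$ and $\ell$ are invertible. This proves (i).

\medskip

For (ii), we study $\Ga$-actions on the variety ${\rm PGL}_2$ through their initial forms, as in \cite{DHM}. The link between homogeneous derivations and pencils of affine lines comes from Kishimoto--Prokhorov--Zaidenberg~\cite{KPZ}. The rationality of the base point of such a pencil was used over nonclosed fields by Dubouloz--Kishimoto~\cite{DK}.

Let $\kappa$ be an algebraically closed field of characteristic zero. Let $S=\PP^1\times\PP^1$ over $\kappa$, with homogeneous coordinates $v=(v_1:v_2)$ and $w=(w_1:w_2)$. We write $G_d$ for the space of forms of bidegree $(2d,2d)$, and put $G=\bigoplus_{d\geq0}G_d$. Then $G$ is generated by $G_1$, and $\spec G$ is an affine cone over $S$.

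Let $\Delta$ be a nonzero homogeneous locally nilpotent derivation of $G$. Its kernel $A$ is a graded subalgebra with $\trd_\kappa A=2$. Hence the quotients of homogeneous elements of $A$ of equal degree form a subfield of $\kappa(S)$ of transcendence degree one. Let $T$ be the smooth projective curve whose function field is the algebraic closure of this subfield in $\kappa(S)$. We get a rational map $\pi:S\dashrightarrow T$ with irreducible general fibers. By a fiber of $\pi$ we mean the closure in $S$ of a fiber taken in the domain of definition.

\begin{lem}\label{lem:pencil}
One of the following statements holds.

\noindent{\rm(a)} The map $\pi$ has exactly one point of indeterminacy.

\noindent{\rm(b)} After possibly interchanging the factors of $S$, the map $\pi$ is the first projection, and there exists $w_0\in\PP^1$ with the following property. For each nonzero homogeneous $a\in A$ of positive degree, $\PP^1\times\{w_0\}$ is the unique component of $\{a=0\}$ which is not a fiber of $\pi$.
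\end{lem}

\begin{proof}
Choose homogeneous $a_1,a_2\in A$ of the same degree such that $\rho=a_1/a_2$ is nonconstant. Then $\rho$ is the composite of $\pi$ and a finite morphism $T\to\PP^1$. Since $S$ is normal, $\pi$ is defined wherever $a_2\neq0$. We claim the following.

\smallskip

\noindent($\ast$) For each nonzero homogeneous $a\in A$ of positive degree, a general fiber of $\pi$ meets $\{a=0\}$ in at most one point.

\smallskip

To see this, consider the orbit of a general point of $\spec G$ under $\exp(z\Delta)$. It is nontrivial, the functions $a,a_1,a_2$ are constant on it, and $aa_2\neq0$ there. Projecting it to $S$, we get a morphism $\psi:\A^1\to S\sm\{aa_2=0\}$. A line through the vertex meets a nonzero level set of $a$ in a finite set, so $\psi$ is nonconstant. Since $\rho\circ\psi$ is constant, so is $\pi\circ\psi$. Thus the closure of $\psi(\A^1)$ is a general fiber of $\pi$. As $\psi$ extends to $\PP^1$, this fiber has at most one point outside $\psi(\A^1)$. This proves ($\ast$).

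Each point of indeterminacy of $\pi$ lies on every general fiber, and on $\{a_2=0\}$. By ($\ast$), there is at most one such point. If there is one, then (a) holds.

Assume that $\pi$ is a morphism. Then its general fibers are disjoint irreducible curves. A curve of bidegree $(i,j)$ with $i,j>0$ meets every curve on $S$. So we may assume that $\pi$ is the first projection. For $0\neq a\in A\cap G_d$ with $d>0$, it follows from ($\ast$) that
$$
a=g(v)\lambda^{2d},
$$
where $g$ is a form in $v$, and $\lambda$ is irreducible of bidegree $(b,1)$ for some $b\geq0$. Applying this to products, we see that $\lambda$ is independent of $a$ up to a scalar. Comparison of the degrees in $v$ gives $\deg g+2db=2d$, so $b\leq1$. If $b=1$, then $g$ is always constant, and $A\subset\kappa[\lambda^2]$. This contradicts $\trd_\kappa A=2$. Hence $b=0$, and (b) holds.
\end{proof}

Now let $C_1$ and $C_2$ be curves isomorphic to $\PP^1$ over $\kappa$. The isomorphisms from $C_1$ to $C_2$ form an affine variety $I=\Isom(C_1,C_2)\simeq{\rm PGL}_2$. Suppose that a group $\Gamma$ acts on the field $\kappa$, and acts on $C_1$ and $C_2$ semilinearly with respect to this action. Then $\Gamma$ acts semilinearly on $\kappa[I]$.

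\begin{prop}\label{prop:fixed}
If a nonzero locally nilpotent $\kappa$-derivation $D$ of $\kappa[I]$ commutes with $\Gamma$, then $\Gamma$ fixes a closed point of $C_1$ or of $C_2$.
\end{prop}

\begin{proof}
After choosing coordinates on $C_1$ and $C_2$, we may regard $I$ as the complement of the quadric $S=\{\det=0\}$ in the projective space $\PP^3$ of $2\times2$ matrices. Each element of $\Gamma$ acts by a field automorphism on the entries, followed by left and right multiplications. So the action extends to $\PP^3$. Taking the kernel and the image of a matrix of rank one identifies $S$ with $C_1\times C_2$ equivariantly.

Let $F_d\subset\kappa[I]$ be the space of functions with a pole of order at most $d$ along $S$. For $d\geq0$, it consists of the quotients $p/\det^d$, where $p$ is a form of degree $2d$. Hence $F_d=F_1^d$, and the associated graded ring is $G$. The filtration is preserved by $\Gamma$.

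Let $r$ be the least integer with $D(F_1)\subset F_{1+r}$. Then $D(F_d)\subset F_{d+r}$ for all $d$, so $D$ induces a homogeneous derivation $\Delta$ of $G$ of degree $r$. This derivation is locally nilpotent because $D$ is, and it is nonzero by the choice of $r$. It commutes with $\Gamma$, so $\Gamma$ preserves $A=\ker\Delta$.

We apply Lemma~\ref{lem:pencil}. In case (a), the point of indeterminacy is fixed by $\Gamma$, and hence so are its projections. In case (b), the point $w_0$ is fixed by $\Gamma$, because $\Gamma$ preserves $A$ and acts on each factor of $S$ separately.
\end{proof}

We can now prove Theorem~\ref{thm:threefold}~(ii). Let $\kappa$ be an algebraic closure of $K$, and choose $\delta_0\in\kappa$ with $2\delta_0^2=\det q''$. By (\ref{eq:delta}), the scheme $Y_q$ splits over $\kappa$ into two components $Y^\pm=\{\delta=\pm\delta_0\}$. The odd permutations interchange them. Therefore
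$$
\kappa\otimes_KB_q=\kappa[Y^+]^{A_3},
$$
where $A_3\subset S_3$ is the alternating group.

Let $C_1$ and $C_2$ be the conics $q=0$ and $q_0=0$ in $\PP^2_\kappa$. Each $\ell\in Y^+$ induces an isomorphism $C_1\to C_2$. The resulting morphism $Y^+\to I$ is an isomorphism, since both sides are torsors under ${\rm SO}(q_0)\simeq\Aut C_2$. Put
$$
\Gamma=\{(\sigma,\gamma)\in S_3\times\Gal(\kappa/K)\mid\gamma(\delta_0)=\sgn(\sigma)\delta_0\}.
$$
The projection $\Gamma\to\Gal(\kappa/K)$ is surjective, with kernel $A_3$. We let $(\sigma,\gamma)$ act on the points of $Y^+$, $C_1$ and $C_2$ by
$$
\ell\mapsto\sigma\gamma(\ell),\qquad p\mapsto\gamma(p),\qquad p\mapsto\sigma\gamma(p),
$$
respectively. The isomorphism $Y^+\simeq I$ is equivariant for these actions.

Suppose that $B_q$ has a nonzero locally nilpotent $K$-derivation $D$. Its $\kappa$-linear extension to $\kappa\otimes_KB_q$ commutes with $\Gamma$. Since $\kappa[Y^+]$ is \'etale over this ring, $D$ extends uniquely to a derivation of $\kappa[Y^+]$, and by uniqueness the extension also commutes with $\Gamma$. A theorem of Vasconcelos~\cite{V} states that a derivation of a domain containing $\Q$ is locally nilpotent if it restricts to a locally nilpotent derivation of a $\Q$-subalgebra over which the domain is integral. Hence Proposition~\ref{prop:fixed} applies, and $\Gamma$ fixes a point $p$ of $C_1$ or $C_2$.

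If $p\in C_1$, then $p$ is fixed by $\Gal(\kappa/K)$. So $q$ is isotropic over $K$, a contradiction.

If $p\in C_2$, then $p$ is fixed by $A_3$. Since $(1:1:1)$ is not on $C_2$, we have $p=(1:\omega:\omega^2)$ for a primitive cube root of unity $\omega$. There are two points of this form. They are interchanged by $\sigma$ exactly when $\sigma$ is odd, and by $\gamma$ exactly when $\gamma(\sqrt{-3})=-\sqrt{-3}$. Thus $\gamma(\sqrt{-3})=\sgn(\sigma)\sqrt{-3}$ for all $(\sigma,\gamma)\in\Gamma$. It follows that $\delta_0\sqrt{-3}$ belongs to $K$. Then $-6\det q''=(2\delta_0\sqrt{-3})^2$ is a square in $K$, again a contradiction. Theorem~\ref{thm:threefold} is proved.

\section{Proof of Theorem~\ref{thm:fiber}}\label{sect:fiber}
\setcounter{equation}{0}

In this section, $k$ is a field of characteristic zero, with algebraic closure $\bar k$. We shall embed $(\GL_3/S_3)\times\Gm$ in $\A^{10}$ as an open subset. The first step is a version of the classical parametrization of cubic algebras by binary cubic forms (cf.~\cite{DF}).

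Let $u=(u_1,u_2,u_3)^{\rm T}$ be a column vector, and $\phi=(\phi_1,\phi_2,\phi_3)$ a row vector. We write $\partial_u=\sum_iu_i\,\partial/\partial\xi_i$. For $u\neq0$, this operator maps the ten-dimensional space of cubic forms onto the six-dimensional space of quadratic forms. Its kernel consists of the binary cubic forms in the linear forms vanishing at $u$. Hence
$$
W=\{(u,\phi,c)\mid\phi(u)=1,\ c\text{ is a cubic form},\ \partial_uc=0\}
$$
is a vector bundle of rank four over a smooth affine quadric. To $\phi$ and $c$ we attach the quadratic form
\begin{equation}\label{eq:q}
q(\xi)=\frac13\left(\phi\,\adj(c'')\,\phi^{\rm T}+\phi(\xi)^2\right),
\end{equation}
where $\adj$ denotes the adjugate matrix. Let $W^\circ$ be the open subset of $W$ on which $\det q''\neq0$.

We define a morphism $\Theta:\GL_3\to W$ by
$$
u=\frac13\,\ell^{-1}\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad
\phi=\ell_1+\ell_2+\ell_3,\qquad
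c=\frac{(\ell_1-\ell_2)(\ell_2-\ell_3)(\ell_3-\ell_1)}{6\det\ell}.
$$
It is invariant under $S_3$.

\begin{prop}\label{prop:cubic}
The form {\rm(\ref{eq:q})} attached to $\Theta(\ell)$ is $q_0(\ell\xi)$. Moreover, $\Theta$ induces an isomorphism $\GL_3/S_3\simeq W^\circ$.
\end{prop}

\begin{proof}
First let $\ell$ be the identity matrix, and call the corresponding cubic form $c_0$. The symmetric matrix $c_0''$ annihilates $u=(1,1,1)^{\rm T}/3$. Hence $\adj(c_0'')=H\,uu^{\rm T}$ for a quadratic form $H$ with $\partial_uH=0$. On the plane $\xi_3=0$, we have $6c_0=\xi_1\xi_2^2-\xi_1^2\xi_2$. Comparing the $(3,3)$-entries on this plane, we get
$$
\frac H9=\frac{-4\xi_1\xi_2-4(\xi_1-\xi_2)^2}{36},
\quad\text{that is,}\quad
H=-(\xi_1^2-\xi_1\xi_2+\xi_2^2).
$$
The form $3q_0-(\xi_1+\xi_2+\xi_3)^2$ is also killed by $\partial_u$, and has the same restriction to $\xi_3=0$. So it equals $H$. Since $\phi(u)=1$, formula (\ref{eq:q}) gives $q=q_0$.

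For arbitrary $\ell$, we have $c(\xi)=c_0(\ell\xi)/\det\ell$ and $\phi=(1,1,1)\ell$. Therefore
$$
\adj(c'')=\ell^{-1}\adj\bigl(c_0''(\ell\xi)\bigr)(\ell^{\rm T})^{-1},
$$
and the first assertion follows. In particular, $\Theta$ maps $\GL_3$ into $W^\circ$.

Take $(u,\phi,c)\in W^\circ(\bar k)$. Suppose that $c$ is divisible by the square of a nonzero linear form $m$ vanishing at $u$. A computation in coordinates with $m=\xi_1$ and $u=(0,0,1)^{\rm T}$ shows that each entry of $\adj(c'')$ is a scalar multiple of $m^2$. Then $q$ has rank at most two, a contradiction. Hence $c$ is nonzero and has three pairwise nonproportional linear factors, all vanishing at $u$.

Choose an ordering of these factors. We can scale them to forms $m_1,m_2,m_3$ with $m_1+m_2+m_3=0$, uniquely up to a common nonzero scalar. The equations
$$
\ell_2-\ell_3=m_1,\quad \ell_3-\ell_1=m_2,\quad \ell_1-\ell_2=m_3,\quad \ell_1+\ell_2+\ell_3=\phi
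$$
determine $\ell$. Because $\phi(u)=1$, this matrix is invertible and satisfies $\ell_i(u)=1/3$ for each $i$. Multiplying all $m_i$ by $\lambda$ multiplies $m_1m_2m_3$ by $\lambda^3$ and $\det\ell$ by $\lambda^2$. Hence exactly one choice of the common scalar gives $\Theta(\ell)=(u,\phi,c)$.

Every point of the fiber arises in this way. So the fiber has six points, and is a single $S_3$-orbit. Thus $\GL_3/S_3\to W^\circ$ is bijective on $\bar k$-points. Both varieties are smooth and irreducible, and the characteristic is zero. By Zariski's main theorem, the morphism is an isomorphism.
\end{proof}

The second step is to trivialize the vector bundle $W$.

\begin{lem}\label{lem:free}
Let $M$ be an $r\times s$ matrix of linear forms in $\Q[u_1,u_2,u_3]$, where $s\geq r+3$. Assume that $M$ has rank $r$ at every point of $\PP^2(\bar\Q)$. Let $\Lambda$ be a $\Q[u_1,u_2,u_3]$-algebra in which $u_1,u_2,u_3$ generate the unit ideal. Then the kernel of $M:\Lambda^s\to\Lambda^r$ is free of rank $s-r$.
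\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. As $u$ runs through $\PP^2$, the row spaces of $M(u)$ fill a constructible subset of $\A^s$ of dimension at most $r+2<s$. So some rational row vector lies in none of them. After a constant linear change of the columns, we may assume that it is $(0,\ldots,0,1)$.

Then the matrix $M_1$ formed by the first $s-1$ columns has rank $r$ at every point. By the Nullstellensatz, its maximal minors generate the unit ideal of $\Lambda$. Thus $M_1:\Lambda^{s-1}\to\Lambda^r$ is surjective. By column operations over $\Lambda$, we may therefore replace the last column of $M$ with $(0,\ldots,0,1)^{\rm T}$, keeping $M_1$ unchanged. Hence $\ker M$ is isomorphic to the kernel of the $(r-1)\times(s-1)$ matrix obtained by deleting the last row of $M_1$. This matrix satisfies the hypotheses of the lemma, so the induction hypothesis applies.
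\end{proof}

We now regard the $u_i$ and $\phi_i$ as indeterminates, and put
$$
h=\phi_1u_1+\phi_2u_2+\phi_3u_3
\quad\text{and}\quad
\Lambda=\Q[u,\phi][1/h].
$$
Apply Lemma~\ref{lem:free} to the $6\times10$ matrix of $\partial_u$. The cubic forms over $\Lambda$ killed by $\partial_u$ then have a basis $c_1,\ldots,c_4$. Since $\partial_u$ is a split surjection over $\Lambda$, they remain a basis after any base change. Multiplying by a power of $h$, we may assume that their coefficients lie in $\Q[u,\phi]$. Set
$$
(x_1,\ldots,x_{10})=(u_1,u_2,u_3,\phi_1,\phi_2,\phi_3,s_1,s_2,s_3,s_4)
\quad\text{and}\quad
c=\sum_{j=1}^4s_jc_j .
$$
We define $q_{ij}\in\Q[x_1,\ldots,x_{10}]$ to be the coefficients of the form (\ref{eq:q}).

The map $(u,\phi,s)\mapsto((u/h,\phi,c),h)$ is an isomorphism from $\A^{10}\sm\{h=0\}$ onto $W\times\Gm$. Since $u$ does not appear in (\ref{eq:q}), this map is compatible with $q$. By Proposition~\ref{prop:cubic}, we obtain an isomorphism
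\begin{equation}\label{eq:open}
k[x_1,\ldots,x_{10}]\left[\frac1{h\det q''}\right]\simeq k[\GL_3]^{S_3}[h,h^{-1}],
\end{equation}
which carries the $q_{ij}$ to the coefficients of $q_0(\ell\xi)$.

Every nondegenerate ternary quadratic form over $\bar k$ is equivalent to $q_0$. Hence $h$ and the $q_{ij}$ are algebraically independent over $k$. Finally, we invert all nonzero elements of $R$ in (\ref{eq:open}). This localization commutes with taking $S_3$-invariants, and
$$
K\otimes_Rk[\GL_3][h,h^{-1}]=K[Y_q]
$$
by the definition of $Y_q$. Therefore $K\otimes_Rk[x_1,\ldots,x_{10}]\simeq B_q$, and Theorem~\ref{thm:fiber} is proved.

\section{Remarks on the example and on stable coordinates}\label{sect:rmk}
\setcounter{equation}{0}

We keep the assumption that $k$ is a field of characteristic zero. The polynomial (\ref{eq:f}) depends on the basis $c_1,\ldots,c_4$. With six more variables, this choice can be avoided and the example has a closed formula. Let $\kx$ be the polynomial ring in the entries of $u$ and $\phi$ and the ten coefficients of a generic cubic form $P(\xi)$. Put
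$$
h=\phi(u),\qquad c(\xi)=P\bigl(h\xi-\phi(\xi)u\bigr),\qquad \partial_uP=\sum_{i\leq j}p_{ij}\xi_i\xi_j,
$$
and define the $q_{ij}$ by (\ref{eq:q}).

\begin{prop}\label{prop:explicit}
The polynomial $f_*=h\prod_{i\leq j}p_{ij}q_{ij}$ in sixteen variables is a stable $\Ga$-invariant of $\kx$, but no nontrivial $\Ga$-action on $\kx$ fixes it.
\end{prop}

\begin{proof}
Over $\Lambda$, the linear map $P\mapsto c$ takes values in $\ker\partial_u$, and is multiplication by the unit $h^3$ on $\ker\partial_u$. Since $\partial_u$ is surjective, $P\mapsto(c,\partial_uP)$ is an isomorphism onto the direct sum of $\ker\partial_u$ and the module of quadratic forms. Writing $c=\sum_js_jc_j$, we see that $\kx[1/h]$ is the polynomial ring in the $s_j$ and the $p_{ij}$ over $k[u,\phi][1/h]$. Hence the deduction in Section~\ref{sect:intro} applies, with the six $p_{ij}$ in place of $x_{11},\ldots,x_{16}$.
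\end{proof}

This example also shows that initial forms can distinguish invariants from stable invariants. Let $\w$ give weight $1$ to the $u_i$ and $\phi_i$, and weight $-6$ to the coefficients of $P$. Then $f_*$ is $\w$-homogeneous, so it is the $\w$-initial form of a stable $\Ga$-invariant, namely of itself. If $g\neq0$ is killed by a nonzero locally nilpotent derivation of $\kx$, then its initial form $g^{\w}$ is killed by the highest homogeneous part of that derivation, which is again locally nilpotent. So $f_*$ never divides $g^{\w}$. In contrast with the theorem of \cite{DHM}, this restriction on initial forms has no stable version.

Next, we consider the number of added variables. Crachiola--Makar-Limanov~\cite{CM} proved that, if an affine domain $B$ is rigid, then every $\Ga$-action on the polynomial ring $B[t]$ in one variable fixes all elements of $B$. Taking $B=\kx[1/f]$, we see that the number $n+3$ in Theorem~\ref{thm:main} cannot be lowered to $n+1$ for any choice of $f$. We have not decided whether it can be lowered to $n+2$. Our proof also leaves Kuroda's question open for $3\leq n\leq9$, and in positive characteristic.

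Finally, the polynomials $f$ and $f_*$ are reducible, and hence are not stable coordinates. Suppose that $n\geq2$ and that a stable coordinate $g$ of $\kx$ is fixed by no nontrivial $\Ga$-action. Then $k(g)\otimes_{k[g]}\kx$ is a rigid algebra which becomes a polynomial ring over $k(g)$ after variables are adjoined. The algebras $B_q$ are not of this kind, since over an algebraic closure they have the connected \'etale covering $Y^+$ of degree three. We do not settle here whether such a $g$ exists.

\end{document}
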